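\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Two-sided entropy production principle for the steady state of independent electrons far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady distribution of independent electrons in a medium at local equilibrium can be approximated by optimizing the entropy production rate subject to a truncated set of moment \emph{equations}. We prove that a minimum and a maximum principle of this kind enclose the exact dissipation, and with it the nonlinear current, at any distance from equilibrium. For the linear Boltzmann equation both problems are convex. The gap between them bounds the error of the distribution function and closes as moments are added. Convergence persists for Pauli-blocked inelastic scattering, where the equation is nonlinear. In a uniform crystal with analytic rates, the relative gap is exponentially small in the moment order, uniformly in the electric field.
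\end{abstract}

\maketitle

{\em Introduction -}
Kohler's principle for the linearized Boltzmann transport equation (BTE) turns every trial function into a bound on the linear conductivity \cite{Kohler,Ziman}. It extends to inhomogeneous conductors \cite{Lucas}, but minimum entropy production is in general only a near-equilibrium approximation \cite{Maes}. Following arguments of Schlup and Jones, Christen \cite{Christen} proposed to use it far from equilibrium as a closure, minimizing the total entropy production rate at fixed values of some moments. The same closure is used for radiation \cite{CKG}. Mandt \cite{Mandt} carried the variational ansatz beyond linear response for nearly flat distributions. These nonlinear methods supply neither a bound on the current nor an error estimate.

Below, the functional of Ref.~\cite{Christen} is kept, but the constraints are the moment equations themselves. The exact steady state is then an admissible competitor, and its entropy production equals the supplied power divided by the temperature. This gives bounds from both sides at any driving. We prove that they converge, also for nonlinear collisions, and obtain a rate that does not deteriorate at strong fields.

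Several ingredients are borrowed. Bounding dissipation under a few exact consequences of the dynamics goes back to Howard \cite{Howard}. Linear equations admit two-sided bounds from quadratic functionals \cite{Barnsley} and from moment relaxations \cite{Bertsimas}. Convex functionals have been minimized over weak solutions by Brenier and by Acharya \cite{Brenier}. Adjoint error estimates for moment methods appear in Ref.~\cite{Abdelmalik}, and convergence rates for linear closures in Ref.~\cite{Bourgault}. To our knowledge, the nonlinear form of Kohler's bound and the three theorems below are new.

{\em Formulation of the problem -}
Let the phase space $\Gamma$, with points $z=(x,p)$, be a product of circles and lines. Momentum may thus range over a Brillouin zone or over $\mathbb R^d$, and $x$ is omitted for a uniform system. We write $\langle g,h\rangle=\int gh\,dz$ and give each circle unit measure. A \emph{distribution} is a measurable function with $0\le g\le1$. The steady BTE is
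\begin{equation}
Af=Q(f),\qquad A=v\cdot\nabla_x+F\cdot\nabla_p , \label{bte}
\end{equation}
with velocity $v=\nabla_pH$ and a prescribed electric and magnetic force $F$. We use only that $A$ is a smooth divergence-free vector field with a complete flow. Periodic driving of any amplitude is therefore covered by adding time as a circle coordinate and $\partial_t$ to $A$.

The medium is described by a smooth function $\theta=(H-\mu)/kT$ and by $f_0=1/(e^\theta+1)$, where $\mu$ and $T>0$ may depend on position. We first take the linear collision term
\begin{equation}
Q(g)=L(f_0-g),\qquad Lg=rg+\int w(z,dz')\,(g-g'), \label{lin}
\end{equation}
where $g'=g(z')$. The rate $r\ge0$ describes exchange with traps or contacts, and $w\ge0$ describes elastic scattering. The assumptions are as follows.
\begin{itemize}
\item[(a)] The rates $r$ and $w(z,\Gamma)$ are bounded. The measure $w(z,dz')dz$ is symmetric and is carried by pairs with $\theta=\theta'$.
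\item[(b)] If $\Gamma$ is not compact, then $e^{-\theta/3}$ is integrable, and $\theta\to+\infty$ and $|A\theta|=o(r\theta)$ at infinity.
\item[(c)] Exactly one distribution $f$ solves Eq.~(\ref{bte}) weakly, and it is integrable.
\end{itemize}
Condition (c) is automatic if $\inf r>0$. Indeed, let $(\Lambda+A)^{-1}$ denote backward integration along the flow with weight $e^{-\Lambda t}$. For large $\Lambda$, the map
\begin{equation}
g\mapsto(\Lambda+A)^{-1}\big(\Lambda g+Q(g)\big) \label{fix}
\end{equation}
preserves $0\le g\le1$ and contracts in $L^1$ and $L^\infty$ by the factor $1-\inf r/\Lambda$. Condition (b) then holds, for example, for a parabolic band in a uniform field. On compact $\Gamma$, ballistic regions with $r=0$ are allowed as long as (c) holds.

Put $\ell(y)=\ln[y/(1-y)]$ and $\phi(y,y')=(y-y')(\ell(y)-\ell(y'))$, with $\phi(y,y)=0$. In units of $k$, the total entropy production rate of Ref.~\cite{Christen} is
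\begin{equation}
\dot s[g]=\int r\,\phi(g,f_0)\,dz+\frac12\iint\phi(g,g')\,w(z,dz')\,dz . \label{sdot}
\end{equation}
We also need the linear functional
\begin{equation}
W[g]=\langle A\theta,g\rangle .
\end{equation}
For static driving at uniform temperature, $kTW$ is the Joule power. In a uniform field $W=F\cdot\langle v,g\rangle/kT$, so bounds on $W$ are bounds on the current along the field.

Let $V\subset C^1_c(\Gamma)$ be a linear space, and let $S_V$ be the set of distributions that satisfy
\begin{equation}
\langle A\chi,g\rangle+\langle\chi,Q(g)\rangle=0\qquad\text{for all }\chi\in V. \label{mom}
\end{equation}
For $\chi=\sum_i c_i(x)\psi_i(p)$ with arbitrary $c_i$, these are the steady hydrodynamic equations for the moments $\int\psi_i g\,dp$. Powers of an unbounded momentum are cut off, which avoids the known non-attainment of entropy extrema \cite{Junk}. An increasing sequence $V_N$ is called \emph{complete} if its union is dense in $C^1_c(\Gamma)$ for the norm $\|\chi\|_1+\|A\chi\|_1$.

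{\em Determination of $f$ with error bounds -}
Among the $g\in S_V$ with finite $\dot s[g]$, define
\begin{equation}
\dot s_-=\inf\dot s[g],\qquad \dot s_+=\sup\big(2W[g]-\dot s[g]\big). \label{pm}
\end{equation}
An optimizer of either problem fixes all fluxes and collision terms in Eq.~(\ref{mom}), and so closes these equations.

\begin{theorem}
Assume (a)--(c). For every $V$, both extrema are finite and are attained, by distributions $f_-$ and $f_+$ that are unique where $r>0$. They satisfy
\begin{gather}
\dot s_-\le\dot s[f]=W[f]\le\dot s_+ , \label{bracket}\\
\frac{27}{8}\int r\,\big[(f-f_-)^2+(f-f_+)^2\big]\,dz\le\dot s_+-\dot s_- . \label{cert}
\end{gather}
Along a complete sequence, both bounds converge monotonically to $\dot s[f]$.
\end{theorem}

The right side of Eq.~(\ref{cert}) does not involve the unknown $f$, so the closure certifies its own accuracy.

\emph{Proof.} We first control high energies. Let $\ell_M$ be $\ell$ truncated to $[-M,M]$, and define $\phi_M$ and $\dot s_M$ with it. These increase to $\phi$ and $\dot s$ as $M\to\infty$. For $2\le\theta<M\le\infty$ and $0\le y\le1$,
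\[
\theta y\le4\phi_M(y,f_0)+\theta e^{-\theta/2}.
\]
This is clear for $y\le e^{-\theta/2}$. Otherwise $y-f_0\ge y/2$ and $\ell_M(y)-\ell_M(f_0)\ge\theta/2$. By (b), for every $\epsilon>0$ there is thus a compact set $K_\epsilon$ with
\begin{equation}
\int_{\{\theta<M\}\setminus K_\epsilon}|A\theta|\,g\,dz\le\epsilon\,(4\dot s_M[g]+C_0), \label{tail}
\end{equation}
where $C_0$ is independent of $\epsilon$, $M$ and $g$. For compact $\Gamma$, take $K_\epsilon=\Gamma$.

Next we prove the balance $\dot s[f]=W[f]$. Since $Af$ is bounded, $f$ is absolutely continuous along almost every trajectory, and the chain rule applies. Both $f$ and $Af$ are integrable, and the flow preserves volume. Hence $\langle\ell_M(f),Af\rangle=0$, because the integrand is $A$ applied to $\int_0^f\ell_M$. Using (a) and integrating by parts,
\[
\dot s_M[f]=-\langle\ell_M(f)-\ell_M(f_0),Af\rangle=\int_{|\theta|<M}(A\theta)\,f\,dz .
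\]
By Eq.~(\ref{tail}) with $\epsilon=1/16$, the right side is at most $C+\dot s_M[f]/4$. So $\dot s[f]$ is finite and $fA\theta$ is integrable, and $M\to\infty$ gives the balance. Since $f\in S_V$, Eq.~(\ref{bracket}) follows.

For existence, put $G_-=\dot s$ and $G_+=\dot s-2W$. The function $\phi$ is the sum of two relative entropies of Bernoulli laws, so it is jointly convex and lower semicontinuous. By the lemmas of Mazur and Fatou, $\dot s$ is lower semicontinuous under weak-$*$ convergence in $L^\infty$. Equation~(\ref{tail}) shows that $G_+\ge\dot s/2-C$, and that $W$ is weak-$*$ continuous on sets where $\dot s$ is bounded. The set $S_V$ is convex and weak-$*$ compact, because $A\chi-L\chi\in L^1$. Therefore $G_\pm$ attain their minima on $S_V$.

For the error bound, note that
\begin{equation}
\partial_y^2\phi(y,y')=\frac{1-y'}{y(1-y)^2}+\frac{y'}{y^2(1-y)}\ge\frac{27}{4}. \label{hess}
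\end{equation}
For $g\in S_V$ with finite $\dot s[g]$ and $0<t<1$, it follows that
\[
G_\pm[f_\pm]\le G_\pm[(1-t)f_\pm+tg]\le(1-t)G_\pm[f_\pm]+tG_\pm[g]-\tfrac{27}{8}t(1-t)\langle r,(g-f_\pm)^2\rangle .
\]
Dividing by $t$ and letting $t\to0$ gives $G_\pm[g]-G_\pm[f_\pm]\ge\frac{27}{8}\langle r,(g-f_\pm)^2\rangle$. This proves uniqueness. Adding the two inequalities for $g=f$ proves Eq.~(\ref{cert}).

Finally, along a complete sequence the sets $S_{V_N}$ decrease, so the bounds are monotone. The optimizers have bounded $\dot s$, since $G_\pm[f_\pm]\le G_\pm[f]$. Every weak-$*$ limit point satisfies Eq.~(\ref{mom}) for all $\chi\in C^1_c$, and so equals $f$ by (c). Lower semicontinuity gives $\liminf G_\pm[f_\pm]\ge G_\pm[f]$, which proves convergence. $\square$

{\em Trial functions -}
Bounds can be obtained without solving either problem. With $K=L-A$, Eq.~(\ref{mom}) reads
\begin{equation}
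\langle K\chi,g-f_0\rangle=\langle A\chi,f_0\rangle . \label{mom2}
\end{equation}
Let $\Phi(\xi)=\sup_g\{\langle\xi,g-f_0\rangle-\dot s[g]\}$. Insert $g=f$ in this supremum, and use Eq.~(\ref{mom2}), the balance, and $W[f_0]=0$. For any $\chi_1,\chi_2\in C_c^1$ one finds
\begin{equation}
\langle A\chi_1,f_0\rangle-\Phi(K\chi_1)\le\dot s[f]\le\langle A\chi_2,f_0\rangle+\Phi(2A\theta-K\chi_2). \label{trial}
\end{equation}
In the relaxation-time case, $w=0$ and $r>0$, the supremum is taken pointwise, at the solution of
\begin{equation}
r\left(\ell(g)-\ell(f_0)+\frac{g-f_0}{g(1-g)}\right)=\xi . \label{EL}
\end{equation}
If this $g$ lies in $S_V$ for $\xi=K\chi$ with some $\chi\in V$, it is $f_-$. With $\xi=2A\theta-K\chi$ it is $f_+$.

The two-moment closure of Ref.~\cite{Christen} is Eq.~(\ref{EL}) with $\xi$ affine in $v$. For a parabolic band in a uniform field, our choice $V=\{0\}$ gives $\xi=2F\cdot v/kT$, which is of that form. This member of Christen's family is thus the first step of the upper hierarchy, and it yields a rigorous upper bound on the nonlinear current.

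{\em Weak driving -}
Consider a uniform system with $\inf r>0$, and put $D=f_0(1-f_0)$ and $h=g-f_0$. To lowest order in the electric field, $\dot s=\langle h,Lh/D\rangle$, and the constraints are $\langle L\chi,h\rangle=\langle D\chi,A\theta\rangle$. The minimum becomes
\[
\dot s_-=\max_{\chi\in V}\big\{2\langle D\chi,A\theta\rangle-\langle D\chi,L\chi\rangle\big\},
\]
which is Kohler's bound. To the same order, the unconstrained maximizer of $2W-\dot s$ is $h=DL^{-1}A\theta$. It solves the linearized BTE, so $\dot s_+$ reproduces the exact linear conductivity for every $V$.

{\em Fermi sphere at zero temperature -}
The gap exposes errors that a closure alone would hide. Take a parabolic band with mass $m$, constant $r$, $w=0$, a uniform field, and the moments $1$ and $v$. We compute directly at $T=0$, where $kT\dot s$ is replaced by the heat $r\langle H-\mu,g-f_0\rangle$.

The two moment equations fix the density $n$ and the particle current $j=nu$, with $u=F/mr$. The Joule power is $P=rnmu^2$. Both optimizers are the displaced Fermi sphere of Ref.~\cite{Christen}, whose heat is $P/2$. The bounds are therefore $P/2$ and $3P/2$, which signals that two moments are too few. Indeed, the exact solution is $f=\int_0^\infty e^{-t}f_0(v-tu)\,dt$. Its excess momentum flux is $2j_kj_l/n$, twice that of the displaced sphere.

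{\em Cosine band -}
A weaker but fully explicit bound follows from $\ell'\ge4$, which gives $\dot s[f]\ge4\langle f-f_0,L(f-f_0)\rangle$. Let $\inf r>0$, and apply the Cauchy--Schwarz inequality to Eq.~(\ref{mom2}). Since $\langle\chi,A\chi\rangle=0$ and $L\ge r$,
\begin{equation}
\dot s[f]\ge\frac{4\langle A\chi,f_0\rangle^2}{\langle\chi,L\chi\rangle+\langle A\chi,A\chi/r\rangle}. \label{closed}
\end{equation}
In a uniform field this has the Esaki--Tsu form \cite{Esaki} as a function of the field strength, for arbitrary $r(p)$ and elastic scattering.

As a check, take $\theta=-\vartheta\cos p$, constant $r$, $w=0$ and $\chi=\sin p$, and put $c_1=\langle\cos p,f_0\rangle$. The bound is $8c_1^2\,rF^2/(r^2+F^2)$. The equations for $\sin p$ and $\cos p$ give the exact value $\vartheta c_1\,rF^2/(r^2+F^2)$. Their ratio $8c_1/\vartheta$ is independent of the field and tends to $1$ for a narrow band.

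{\em Pauli-blocked inelastic scattering -}
Linearity of the BTE is not needed for the bounds or their convergence. From now on, $x$ and $p$ range over tori and the driving is static. Let $w(p,p')\ge0$ be the rate from $p$ to $p'$. It may depend on $x$, is continuous, and obeys detailed balance, $w(p,p')e^{-\theta}=w(p',p)e^{-\theta'}$. The collision term is
\begin{gather}
Q(g)=\lambda[g](1-g)-\rho[g]\,g, \label{nonlin}\\
\lambda[g]=rf_0+\int w(p',p)\,g'\,dp',\qquad \rho[g]=r(1-f_0)+\int w(p,p')(1-g')\,dp' . \nonumber
\end{gather}
We assume that $r$ is bounded and $\nu=\inf r>0$. The entropy production is $\dot s[g]=-\langle\ell(g)+\theta,Q(g)\rangle$, that is,
\begin{equation}
\dot s[g]=\langle\rho[g],\alpha(g)\rangle+\langle\lambda[g],\beta(g)\rangle , \label{snl}
\end{equation}
with $\alpha(y)=y(\ell(y)+\theta)$ and $\beta(y)=-(1-y)(\ell(y)+\theta)$. By detailed balance, $\dot s$ is also an integral of terms $(I-I')\ln(I/I')\ge0$ over pairs of opposite transition fluxes $I,I'$. It need not be convex. We keep the definitions (\ref{mom}) and (\ref{pm}).

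Since $Q$ is quadratic, any two distributions satisfy the exact identity
\begin{gather}
Q(g)-Q(h)=-B^\dagger(g-h),\qquad B\chi=r\chi+\int q(p,p')(\chi-\chi')\,dp', \label{B}\\
q(p,p')=w(p,p')\,(1-\bar g(p'))+w(p',p)\,\bar g(p'),\qquad \bar g=(g+h)/2 . \nonumber
\end{gather}
For large $\Lambda$, the operator $\Lambda-B$ preserves positivity and maps $1$ to $\Lambda-r$. Its norm on $L^\infty$, and that of its adjoint on $L^1$, is therefore at most $\Lambda-\nu$. A Neumann series gives
\begin{equation}
\|(B-A)^{-1}\|_{L^\infty}\le1/\nu,\qquad\|(B^\dagger+A)^{-1}\|_{L^1}\le1/\nu , \label{res}
\end{equation}
and the same holds with $A$ omitted. The map (\ref{fix}) again preserves distributions and contracts in $L^1$, so there is a unique steady state $f$ (compare Ref.~\cite{BenAbdallah}).

This $f$ is a weighted average of $\lambda/(\lambda+\rho)$ along backward trajectories. It therefore stays away from $0$ and $1$, uniformly in $F$. The chain rule gives $\dot s[f]=-\langle\ell(f)+\theta,Af\rangle=W[f]$, so Eq.~(\ref{bracket}) remains valid.

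The next inequality replaces convexity. Write $\delta=g-f$, $\delta\lambda=\lambda[g]-\lambda[f]$ and $\delta\rho=\rho[g]-\rho[f]$. As in Eq.~(\ref{hess}), $\alpha'',\beta''\ge27/4$, and also $\lambda[g]+\rho[g]\ge\nu$. Expanding $\alpha(g)$ and $\beta(g)$ about $f$ in Eq.~(\ref{snl}) gives
\begin{equation}
\dot s[g]-\dot s[f]\ge\langle\sigma,\delta\rangle+\langle\alpha'(f)\,\delta\rho+\beta'(f)\,\delta\lambda,\;\delta\rangle+\tfrac{27}{8}\nu\|\delta\|_2^2 , \label{key}
\end{equation}
where the derivative of $\dot s$ at $f$ is the bounded function
\begin{equation}
\sigma=\rho[f]\alpha'(f)+\lambda[f]\beta'(f)+\int\big[w(p,p')\,\beta(f)(p')-w(p',p)\,\alpha(f)(p')\big]\,dp' . \label{sigma}
\end{equation}

\begin{theorem}
Suppose that for every unit vector $\omega$, $\omega\cdot v(p)\ne0$ almost everywhere. Let $V_N$ consist of the trigonometric polynomials in $p$ of degree at most $N$ in each component, with arbitrary $C^1$ coefficients in $x$. Then $\dot s_-$ and $\dot s_+$ converge monotonically to $\dot s[f]$. If $g_N\in S_{V_N}$ comes within $o(1)$ of either extremum, then $\|g_N-f\|_2\to0$.
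\end{theorem}

\emph{Proof.} Take any $g_N\in S_{V_N}$. We first show that momentum averages are compact, adapting the velocity averaging argument \cite{GLPS} to truncated equations. For a trigonometric polynomial $\psi(p)$ and large $N$, Eq.~(\ref{mom}) gives
\[
\nabla_x\cdot\int v\psi\,g_N\,dp=\int\big(g_N\,F\cdot\nabla_p\psi+\psi\,Q(g_N)\big)\,dp ,
\]
which is bounded independently of $N$.

Fix a continuous $\eta(p)$ and $\epsilon>0$. For each $\omega$, the functions $(\omega\cdot v)\psi$ are dense in $L^2$, because $\omega\cdot v\neq0$ almost everywhere. So some $\psi$ has $\|\eta-(\omega\cdot v)\psi\|_2<\epsilon$. By compactness of the sphere, finitely many $\psi$ serve all $\omega$. Let $\hat g_N(\kappa,p)$ be the Fourier coefficients in $x$, and choose $\omega=\kappa/|\kappa|$ for each $\kappa$. Parseval's identity gives, for large $N$,
\[
\sum_{|\kappa|>R}\Big|\int\eta\,\hat g_N(\kappa,p)\,dp\Big|^2\le2\epsilon^2+C_\epsilon/R^2 .
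\]
Hence $\int\eta g_N\,dp$ is precompact in $L^2$.

Now let a subsequence converge weak-$*$ to $g$. Approximating $w$ uniformly by finite sums of products, we obtain $\lambda[g_N]\to\lambda[g]$ and $\rho[g_N]\to\rho[g]$ in $L^2$. Then $Q(g_N)\to Q(g)$ weakly, so $g$ solves the BTE and $g=f$. Along the whole sequence, therefore, $\delta\to0$ weakly and $\delta\lambda,\delta\rho\to0$ strongly. Thus $W[g_N]\to W[f]$, and Eq.~(\ref{key}) gives
\[
G_\pm[g_N]-G_\pm[f]\ge\tfrac{27}{8}\nu\|g_N-f\|_2^2-o(1).
\]
For near-optimizers the left side is at most $o(1)$. Both claims follow. $\square$

{\em Uniform crystal, arbitrary field -}
Let $\Gamma$ be the Brillouin zone and $A=F\cdot\nabla_p$ with constant $F\ne0$. Assume that $\theta$, $r$ and $w$ are real analytic, and that $\omega\cdot\nabla\theta\not\equiv0$ for every unit vector $\omega$.

Besides $\inf r>0$, we now admit particle-conserving scattering: $r=0$ and $w\ge\nu>0$. In that case all distributions, including $f_0$, are required to have a given density $n\in(0,1)$. On such distributions, $\lambda$ and $\rho$ are unchanged by the replacement $(r,f_0,w)\to(\nu,n,w-\nu)$ in Eq.~(\ref{nonlin}). We define $B$ and the map (\ref{fix}) with the replaced data. Integrating the replaced equation shows that its solution has density $n$. Thus Eqs.~(\ref{bracket}) and (\ref{B})--(\ref{sigma}) hold in both cases.

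Let $V_N$ be spanned by $\theta$ and the trigonometric polynomials of degree at most $N$ in each component.

\begin{theorem}
Both extrema are attained. There are constants $C$, $c>0$ and $N_0$, independent of $F$, such that for $N\ge N_0$ and all optimizers $f_\pm$,
\begin{equation}
\frac{\dot s_+-\dot s_-}{\dot s[f]}\le Ce^{-2cN},\qquad\frac{\|f_\pm-f\|_2}{\|f-f_0\|_2}\le Ce^{-cN}. \label{rate}
\end{equation}
Moreover, for every real-analytic $\eta$ there are $C_\eta,c_\eta>0$, independent of $F$ and $N$, such that every $g\in S_{V_N}$ satisfies $|\langle\eta,g-f\rangle|\le C_\eta e^{-c_\eta N}$.
\end{theorem}

One moment order therefore encloses the entire current--field characteristic to a given relative accuracy, from the Ohmic regime to arbitrarily strong fields. The last statement applies to the steady states of \emph{any} closure of these equations that respects $0\le g\le1$, including the entropy production closure of Ref.~\cite{Christen}.

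\emph{Proof.} Under weak-$*$ convergence, $\lambda[g]$ and $\rho[g]$ converge uniformly, and they have a positive lower bound. The functions $\alpha$ and $\beta$ are convex and bounded below. Hence $S_{V_N}$ is compact and $\dot s$ is lower semicontinuous, so the extrema are attained.

Call a family of functions of $p$ \emph{regular} if its members extend analytically to a common strip $|\mathrm{Im}\,p_i|<\tau$ and are uniformly bounded there. The strip and the bound must be independent of $F$, $N$ and the distributions involved. The Fourier partial sums $\Pi_N$ approximate regular functions within $Ce^{-cN}$ in the supremum norm.

If $\gamma$ and $\zeta$ are regular and $\gamma\ge\nu$ for real $p$, the bounded solution of $(\gamma\pm A)h=\zeta$ is
\begin{equation}
h(p)=\int_0^\infty\zeta(p\mp Ft)\exp\Big(-\int_0^t\gamma(p\mp Ft')\,dt'\Big)\,dt . \label{char}
\end{equation}
It is regular, because $\mathrm{Re}\,\gamma\ge\nu/2$ on a narrower strip, and real translations preserve that strip.

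\emph{Step 1: observables.} We claim that for regular $\eta$ and $g\in S_{V_N}$,
\begin{equation}
|\langle\eta,\delta\rangle|\le Ce^{-cN}\|\delta\|_2 . \label{obs}
\end{equation}
Let $B$ belong to the pair $g,f$, and solve $(B-A)\chi=\eta$. By Eq.~(\ref{res}), $\chi$ is uniformly bounded. The crucial point is that $g$, however rough, enters $q(p,p')$ only through $p'$. Hence $\gamma=r+\int q\,dp'$ and $\zeta=\eta+\int q\chi'\,dp'$ are regular. As $(\gamma-A)\chi=\zeta$, the functions $\chi$, $B\chi$ and $A\chi=B\chi-\eta$ are regular too.

Subtracting the moment equations of $g$ and $f$ gives $\langle(B-A)\Pi_N\chi,\delta\rangle=0$. Since $A$ commutes with $\Pi_N$,
\[
\eta-(B-A)\Pi_N\chi=B(1-\Pi_N)\chi-(1-\Pi_N)A\chi .
\]
The right side is bounded by $Ce^{-cN}$, uniformly in $F$. This proves Eq.~(\ref{obs}), and with it the last statement of the theorem.

\emph{Step 2: size of the response.} Put $b=|F|/(1+|F|)$ and $h=f-f_0$. We claim that $\sigma/b$ is regular and that
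\begin{equation}
b\le C\|h\|_1,\qquad\|h\|_1^2\le C\dot s[f]. \label{size}
\end{equation}
Let $B$ now belong to the pair $f,f_0$. Since $Q(f_0)=0$, we have $(B^\dagger+A)h=-Af_0$, so $\|h\|_1\le C|F|$ by Eq.~(\ref{res}). For $|F|\le1$, apply Eq.~(\ref{char}) to
\[
(\lambda[f]+\rho[f]+A)h=(\lambda[f]-\lambda[f_0])(1-f_0)-(\rho[f]-\rho[f_0])f_0-Af_0 .
\]
For $|F|\ge1$, apply it to $(\lambda[f]+\rho[f]+A)f=\lambda[f]$. In both cases $h/b$ is regular.

On a narrower strip, $f$ and $f_0$ take values in a fixed compact convex set on which $\ell$ is analytic. Expression (\ref{sigma}) vanishes when $f$ is replaced by $f_0$, because $\alpha(f_0)=\beta(f_0)=0$ and $\rho[f_0]f_0=\lambda[f_0](1-f_0)$. Hence $\sigma/b$ is regular.

Next take $\chi=F\cdot\nabla f_0/|F|$. The assumption on $\theta$ and compactness of the sphere bound $\|\chi\|_2$ away from zero. The BTE gives $\langle(B-A)\chi,h\rangle=\langle A\chi,f_0\rangle=-|F|\,\|\chi\|_2^2$. So $|F|\le C(1+|F|)\|h\|_1$, which is the first inequality in Eq.~(\ref{size}).

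For the second, Eq.~(\ref{res}) without $A$ gives $\nu\|h\|_1\le\|B^\dagger h\|_1=\|Q(f)\|_1$. The elementary inequality $2(I-I')^2\le(I+I')(I-I')\ln(I/I')$ and Cauchy--Schwarz give $\|Q(f)\|_1^2\le C\dot s[f]$.

\emph{Step 3: the gap.} Let $g\in S_{V_N}$, and let $B$ belong to $g,f$ again. Apply Eq.~(\ref{obs}) to $\sigma/b$, and to $w$ with one argument held fixed. This gives
\[
|\langle\sigma,\delta\rangle|\le Cbe^{-cN}\|\delta\|_2,\qquad\|\delta\lambda\|_\infty+\|\delta\rho\|_\infty\le Ce^{-cN}\|\delta\|_2 .
\]
Since $\theta\in V_N$, we have $W[g]-W[f]=\langle A\theta,\delta\rangle=\langle B\theta,\delta\rangle$. Using the first form for $|F|\le1$ and the second for $|F|\ge1$, Eq.~(\ref{obs}) bounds this difference by $Cbe^{-cN}\|\delta\|_2$ as well. For $N\ge N_0$, the middle term of Eq.~(\ref{key}) is at most $\frac38\nu\|\delta\|_2^2$ in modulus. Therefore
\[
G_\pm[g]-G_\pm[f]\ge3\nu\|\delta\|_2^2-Cbe^{-cN}\|\delta\|_2 .
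\]
The right side is at least $-C'b^2e^{-2cN}$, which bounds the gap. For an optimizer the left side is nonpositive, so $\|\delta\|_2\le C'be^{-cN}$. Together with Eq.~(\ref{size}), this proves Eq.~(\ref{rate}). $\square$

{\em Conclusion -}
With the moment equations as constraints, the entropy production rate determines the steady state far from equilibrium with a controlled error, and Kohler's bound is the weak-field limit of a two-sided principle.

The results concern steady states (periodic ones as well in Theorem 1) in prescribed fields. Self-consistent space charge, electron--electron collisions and initial-value problems are not treated. The inelastic kernels must be continuous, so phonon lines have to be broadened, and the constants in Theorem 3 depend on this broadening and on the temperature. With Pauli-blocked inelastic scattering the bounds require global optima of problems that need not be convex. For the linear BTE, any pair of trial functions suffices.

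\end{document}
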